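\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\gl{\mathfrak{l}}
\def\Pic{\mathrm{Pic}}
\def\St{\mathrm{St}}
\def\tr{\mathrm{tr}}
\def\etop{e^{\mathrm{top}}}

\begin{document}

\title{On the mod-$p$ cohomology of $GL_n(\Z[\frac{1}{p},\zeta_p])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quillen conjectured that $H^*(GL_n(\Lambda);\F_p)$ is free over the ring of Chern classes
if $\Lambda$ is a ring of $S$-integers containing $\frac1p$ and $\zeta_p$. We show that for $p=11$ and for all
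$p\geq 17$ this is false in every rank $n\geq 2$ when $\Lambda=\Z[\frac1p,\zeta_p]$, and more generally when
$\Lambda=\cO_K[\frac1p]$ with $K$ a CM field containing $\zeta_p$. We also settle Anton's corrected version of
the conjecture, which predicts the image of the restriction to diagonal matrices for odd regular primes. It is true
if and only if $p\leq 19$. After averaging over the class group it becomes true for all regular primes and in all ranks.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\Lambda$ be a ring of $S$-integers in a number field $K\subset\C$ which contains
$\frac1p$ and a primitive $p$-th root of unity $\zeta_p$. The Chern classes of the tautological representation
make $H^*(GL_n(\Lambda);\F_p)$ into a module over $\F_p[c_1,\ldots,c_n]$, and Conjecture 14.7 of \cite{Q1}
asserts that this module is free. Following \cite{H2} we call this assertion $C(n,\Lambda,p)$. The basic
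examples are the rings $\Z[\frac1p,\zeta_p]$.

The conjecture is trivial for $n=1$. It has been proved for $\Z[\frac12]$ in ranks $2$ and $3$ \cite{Mi,H1}, and in
rank $2$ for $\Z[\frac13,\zeta_3]$ \cite{An1} and $\Z[\frac12,i]$ \cite{We}. It fails for $\Z[\frac12]$ if $n\geq 32$
\cite{Dw}, and according to Henn and Lannes already if $n\geq 14$ (see \cite{H2}). It fails for
$\Z[\frac13,\zeta_3]$ if $n\geq 27$ \cite{An1}. These counterexamples come from complicated finite $p$-subgroups, so
they require $n$ to be large compared with $p$. In rank two, on the other hand, Rahm and Wendt \cite{RW}
proved the analogue of the conjecture for the Farrell--Tate cohomology of $SL_2(\Lambda)$ at odd primes.

In view of the counterexamples Anton \cite{An3} proposed a correction. For an odd regular prime $p$ and
$\Lambda=\Z[\frac1p,\zeta_p]$ it predicts that $H^*(GL_n(\Lambda);\F_p)$ has the same image in the cohomology of
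the diagonal matrices as the cohomology of the \'etale model of Dwyer and Friedlander \cite{DF}. He proved this for
$p=3$, and in homological degree two for $p=5$.

In this paper we show that Quillen's conjecture breaks down in the smallest possible rank, and we decide Anton's
conjecture for every prime. To state the first result, call a number field \emph{accessible} if it is obtained from a
totally real field by finitely many successive cyclic extensions. All CM fields and all solvable Galois extensions of
$\Q$ are accessible.

\begin{thm}\label{A}
Let $p\geq 11$ and let $K$ be an accessible number field containing $\zeta_p$.

a) If $p\neq 13$, then $C(n,\cO_K[\frac1p],p)$ is false for every $n\geq 2$.

b) If $m\neq 13,22$ is a squarefree multiple of $p$, then $C(n,\cO_K[\frac1m],p)$ is false for every $n\geq 3$.

c) If $p=13$ and $K/\Q$ is Galois and solvable, then $C(n,\cO_K[\frac1{13}],13)$ is false for every $n\geq 3$.

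In all these cases the cohomology has non-zero torsion over $\F_p[c_1,\ldots,c_n]$.
\end{thm}

\begin{cor}
If $p=11$ or $p\geq 17$, then $C(n,\Z[\frac1p,\zeta_p],p)$ holds if and only if $n=1$. \qed
\end{cor}

The second result describes what remains of the conjecture. Suppose that $K$ has exactly one prime above $p$ and
contains $\zeta_p$, and that $i\in K$ if $p=2$. Let $\Lambda=\cO_K[\frac1p]$, let $h$ be the order of
$\Pic(\Lambda)$, and put $d=\frac12[K:\Q]+1$. The group $D_n=(\Lambda^\times)^n$ of diagonal matrices has cohomology
$$
H^*(D_n;\F_p)=\F_p[y_1,\ldots,y_n]\otimes E(x_j^a\mid 1\leq j\leq n,\ 1\leq a\leq d).
$$
Here $E$ denotes an exterior algebra, $y_j$ is the Chern class of the $j$-th coordinate, and $x_j^1,\ldots,x_j^d$ come
from a fixed basis $x^1,\ldots,x^d$ of $H^1(\Lambda^\times;\F_p)$ through the $j$-th coordinate. Let $c_k$ be the
$k$-th elementary symmetric polynomial in the $y_j$ and consider the subalgebra
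\begin{equation}\label{Cn}
C_n=\F_p[c_1,\ldots,c_n]\otimes E(e^a_{2k-1}\mid 1\leq k\leq n,\ 1\leq a\leq d),\qquad
e^a_{2k-1}=\sum_{j=1}^n\frac{\partial c_k}{\partial y_j}\,x_j^a .
\end{equation}
Each ordered decomposition of $\Lambda^n$ into modules of rank one determines an embedding
$D_n\to GL_n(\Lambda)$. Up to conjugacy there are $h^{n-1}$ such embeddings.

\begin{thm}\label{B}
Let $\Lambda$ be as above and let $n\geq 1$.

a) If $h$ is prime to $p$, then the sum of the $h^{n-1}$ restriction maps
$$H^*(GL_n(\Lambda);\F_p)\to H^*(D_n;\F_p)$$
has image $C_n$. Furthermore $C_n$ lifts to a subalgebra of
$H^*(GL_n(\Lambda);\F_p)$ which contains the Chern classes and which is a direct summand as a $C_n$-module.

b) If $h=1$, then restriction to the diagonal matrices is a split epimorphism of algebras
$H^*(GL_n(\Lambda);\F_p)\to C_n$, and its kernel is the torsion submodule over $\F_p[c_1,\ldots,c_n]$. Thus
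$C(n,\Lambda,p)$ holds modulo torsion, and it holds if and only if this epimorphism is an isomorphism.

c) If $h>1$, then the image of the restriction from $GL_2(\Lambda)$ to the diagonal matrices is strictly larger than $C_2$.
\end{thm}

\begin{cor}\label{anton}
Anton's conjecture is true for $p=3,5,7,11,13,17,19$ and false for every regular prime $p\geq 23$.
\end{cor}

\begin{rem}
Part (b) of Theorem \ref{B} was known for $\Z[\frac13,\zeta_3]$ \cite{An1} and for $\Z[\frac12,i]$
\cite[Section 5]{H2}, and its analogue for $\Z[\frac12]$ is due to Mitchell \cite{Mi}. Those proofs start from an explicit
calculation in rank two. We use instead a fundamental class, obtained by pairing the Steinberg module of $K$ with
that of its $p$-adic completion, together with a localization formula in the style of \cite{AB}. Its rational counterpart is the
contribution of the trivial representation in \cite{BFG}.

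As for Theorem \ref{A}, the observation that freeness forces detection on centralizers is due to Henn, Lannes and
Schwartz \cite{HLS}. Rahm and Wendt \cite{RW} suggested cusp forms as an obstruction on the basis of function field
examples, and Collinet \cite{Co} used the rational homology of orthogonal groups as one in large rank. Our calculation with
Hecke operators belongs to the circle of ideas of \cite{Ash} and \cite{TV}.
\end{rem}

Section \ref{frame} sets up the equivariant cohomology used in both proofs. Theorem \ref{A} is proved in Section
\ref{counter} and Theorem \ref{B} in Section \ref{image}; these two sections are independent of each other. In Section
\ref{rel} we deduce Corollary \ref{anton} and comment on the cases which are not covered.

\section{The frame space and its fixed points}\label{frame}

From now on $K\subset\C$ contains $\zeta_p$, and contains $i$ if $p=2$. So $K$ is totally imaginary, and we write $r$ for
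the number of its complex places. The ring $\Lambda$ is obtained from $\cO_K$ by inverting a finite set $S$ of primes which includes
those above $p$, and $\Gamma=\Gamma_n=GL_n(\Lambda)$. Coefficients are in $\F_p$ unless indicated otherwise, and as
in \cite{Q1} the cohomology of spaces is sheaf cohomology.

Let $T\subset U(n)$ be the diagonal torus. Let $V\cong(\Z/p)^n$ be the subgroup of $T$ killed by $p$; it is also a
subgroup of $D_n\subset\Gamma$. We put
$$
R=H^*(BU(n))=\F_p[c_1,\ldots,c_n]\ \subset\ P=H^*(BT)=\F_p[y_1,\ldots,y_n].
$$
We will use that a complex character of a finitely generated abelian group has trivial mod-$p$ Chern class if and only if
it is trivial on the elements of order $p$.

\subsection{The frame space}
Let $X_\infty$ be the Borel--Serre bordification of the symmetric space of $PGL_n(K\otimes\R)$ and let $X_v$ be the
Bruhat--Tits building of $PGL_n(K_v)$. The group $GL_n(K)$ acts on the contractible space
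$$
X=X_\infty\times\prod_{v\in S}X_v\times\R^{r+|S|-1}.
$$
On the last factor $g$ acts as translation by $(\log|\det g|_w)_w$, where $w$ runs through the infinite places and
all but one of the places in $S$. By \cite{BS1,BS2} and Dirichlet's unit theorem, $\Gamma$ acts properly with compact
quotient.

Let $H\subset GL_n(K)$ be a subgroup which acts properly on $X$. Choose an $H$-invariant hermitian metric on the
bundle $X\times\C^n$ and let $Y\to X$ be the bundle of unitary frames. Then $H$ acts freely and properly on $Y$ from the
left, and $U(n)$ acts on
$$
M_H=H\backslash Y
$$
from the right, with finite isotropy groups. By polar decomposition $Y$ is independent of the metric up to canonical
isomorphism. In particular every $g\in GL_n(K)$ induces a $U(n)$-equivariant homeomorphism $M_H\cong M_{gHg^{-1}}$.

The space $M=M_\Gamma$ is compact and $H^*_{U(n)}(M)=H^*(\Gamma)$ as an $R$-algebra. The Leray--Hirsch theorem gives
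\begin{equation}\label{LH}
H^*_T(M)\cong H^*(\Gamma)\otimes_RP .
\end{equation}
Since $P$ is finite and free over $R$, the $R$-module $H^*(\Gamma)$ is torsion-free if and only if the $P$-module $H^*_T(M)$ is.

\subsection{Localization}
For a subgroup $A\subset V$ let $\omega_A\in P$ be the product of all linear forms in the $y_j$ which restrict
non-trivially to $A$. If a point of $M_H$ is not fixed by $A$, then one of these forms vanishes on its isotropy group in
$T$. The localization theorem (cf.\ \cite[\S4]{Q1}), applied with compact supports, therefore shows that restriction is an
isomorphism
\begin{equation}\label{loc}
H^*_{c,T}(M_H)[\omega_A^{-1}]\cong H^*_{c,T}(M_H^A)[\omega_A^{-1}] .
\end{equation}
The fixed point set is the disjoint union of the open and closed subsets
$$
F_\rho=C_H(\rho)\backslash Y^\rho,\qquad Y^\rho=\{z\in Y\mid \rho(a)z=za\ \text{for all}\ a\in A\}.
$$
Here $\rho$ runs through the $H$-conjugacy classes of homomorphisms $A\to H$ which are conjugate in $GL_n(\C)$ to the
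inclusion, and $C_H(\rho)$ is the centralizer. The map $Y^\rho\to X^{\rho(A)}$ is a principal bundle for the centralizer of
$A$ in $U(n)$, and its base is mod-$p$ acyclic by Smith theory.

Take $A=V$ and $H=\Gamma$, and write $\omega=\omega_V\in R$. As $\frac1p,\zeta_p\in\Lambda$, the homomorphisms $\rho$
correspond, through their eigenspaces, to the ordered decompositions $\Lambda^n=L_1\oplus\ldots\oplus L_n$ into modules of
rank one. By Steinitz's theorem the set $\cD$ of their conjugacy classes is the set of $n$-tuples in $\Pic(\Lambda)$ with
trivial product. The centralizer $D_\rho$ of $\rho$ is $\prod_j\mathrm{Aut}(L_j)$, which we identify with $D_n$.
Then $H^*_T(F_\rho)=H^*(D_n)$, a free $P$-module, and (\ref{loc}) becomes
\begin{equation}\label{loc2}
H^*_T(M)[\omega^{-1}]\cong\bigoplus_{\rho\in\cD}H^*(D_n)[\omega^{-1}],\qquad f\mapsto(f_\rho)_{\rho\in\cD}.
\end{equation}
For $f\in H^*(\Gamma)$ the class $f_\rho$ is the restriction of $f$ to $D_\rho$. We write $\rho_0$ for the inclusion $V\subset D_n$.

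The following lemma is Duflot's argument \cite{Du}.

\begin{lem}\label{duflot}
If $A\subset V$ acts trivially on a $T$-space $Z$, then a linear form $y\in P$ which restricts non-trivially to $A$ is not a
zero divisor in $H^*_T(Z)$.
\end{lem}

\begin{proof}
The multiplication $A\times T\to T$ induces a split monomorphism of algebras $H^*_T(Z)\to H^*(A)\otimes H^*_T(Z)$. It sends $y$ to
$y|_A\otimes1+1\otimes y$, and this is not a zero divisor because $y|_A$ is not.
\end{proof}

\begin{prop}\label{torsion}
a) The $R$-torsion submodule of $H^*(\Gamma)$ consists of the classes $f$ with $f_\rho=0$ for all $\rho\in\cD$.

b) If $n\geq2$ and $H^*(\Gamma_n)$ is torsion-free over its ring of Chern classes, then so is $H^*(\Gamma_{n-1})$.
\end{prop}

\begin{proof}
a) This follows from (\ref{LH}) and (\ref{loc2}), because $H^*(D_n)$ is torsion-free.

b) Let $A\subset V$ consist of the matrices whose first $n-1$ diagonal entries are equal, and let $\rho:A\to\Gamma_n$ be the
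inclusion. Its centralizer is $\Gamma_{n-1}\times\Lambda^\times$, so
$$
H^*_T(F_\rho)\cong\big(H^*(\Gamma_{n-1})\otimes_{\F_p[c_1,\ldots,c_{n-1}]}\F_p[y_1,\ldots,y_{n-1}]\big)\otimes H^*(\Lambda^\times).
$$
By Lemma \ref{duflot} this module embeds in its localization at $\omega_A$. By (\ref{loc}) that localization is a direct summand of
the torsion-free module $H^*_T(M)[\omega_A^{-1}]$. The claim follows.
\end{proof}

\section{The counterexamples}\label{counter}

\subsection{Hecke operators}
Let $\lambda\in\Lambda$ generate a maximal ideal, with residue field of order $q$. The group of $p$-th roots of unity
injects into the residue field, so $q\equiv1\bmod p$. Let $g=\mathrm{diag}(1,\ldots,1,\lambda)$ and
$\Gamma'=\Gamma\cap g\Gamma g^{-1}$. The Hecke operator $T_\lambda$ on the cohomology of $\Gamma$ is the pull-back along
$\Gamma'\to\Gamma$, $\gamma\mapsto g^{-1}\gamma g$, followed by the transfer from $\Gamma'$ to $\Gamma$.

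\begin{prop}\label{hecke}
We have $(T_\lambda f)_\rho=nf_\rho$ for all $f\in H^*(\Gamma)$ and $\rho\in\cD$. If $H^*(\Gamma)$ is $R$-torsion-free,
then every eigenvalue $t$ of $T_\lambda$ on $H^*(\Gamma;\C)$ is an algebraic integer with $t\equiv n\bmod p$.
\end{prop}

\begin{proof}
The set $\Gamma/\Gamma'$ is the set of submodules $Q\subset\Lambda^n$ with $\Lambda^n/Q\cong\Lambda/\lambda$. Let
$D_Q\subset D_\rho$ be the stabilizer of $Q$ and let $j_Q:D_Q\to\mathrm{Aut}(Q)\cong\Gamma$ be its action on the free module $Q$.
The double coset formula reads
$$
(T_\lambda f)_\rho=\sum_Q\tr_{D_Q}^{D_\rho}(j_Q^*f),
$$
with one term for each $D_\rho$-orbit. The $n$ submodules $L_1\oplus\ldots\oplus\lambda L_j\oplus\ldots\oplus L_n$ are fixed by
$D_\rho$ and are isomorphic to $\Lambda^n$ as $D_\rho$-modules. So each of them contributes $f_\rho$.

Any other $Q$ is the kernel of a map $\Lambda^n\to\Lambda/\lambda$ which is non-zero on two different summands $L_j$ and $L_k$.
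Then every $(u_1,\ldots,u_n)\in D_Q$ satisfies $u_j\equiv u_k\bmod\lambda$, and hence $u_j=u_k$ if it has order $p$. Therefore $y_j-y_k$
restricts to zero on $D_Q$, and by the projection formula it annihilates the image of $\tr_{D_Q}^{D_\rho}$. Since
$H^*(D_\rho)$ is free over $P$, this transfer is zero. The first claim follows.

If $H^*(\Gamma)$ is torsion-free, Proposition \ref{torsion}(a) now gives $T_\lambda=n$ on $H^*(\Gamma)$. So $T_\lambda-n$ maps
the finitely generated group $H^j(\Gamma;\Z)$ into $pH^j(\Gamma;\Z)$, and $(t-n)/p$ is an algebraic integer.
\end{proof}

\subsection{Cuspidal cohomology}
Let $k\in\{2,3\}$, $G=PGL_k$ and $G_S=G(K\otimes\R)\times\prod_{v\in S}G(K_v)$. We need two known facts.
First, the continuous cohomology of $G(K_v)$ with coefficients in the Steinberg representation is non-zero
\cite[Chapter X]{BW}. Second, the natural map
\begin{equation}\label{cusp}
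H^*_{\mathrm{cts}}\big(G_S;L^{2}_{\mathrm{cusp}}(G(\Lambda)\backslash G_S)^\infty\big)\to H^*(G(\Lambda);\C)
\end{equation}
is injective \cite{BLS} (see also \cite{BFG}). By naturality it commutes with Hecke operators.

\begin{prop}\label{criterion}
Let $\pi$ be a self-dual cuspidal automorphic representation of $G(\A_K)$ such that $\pi_\infty$ has non-zero cohomology with
trivial coefficients, $\pi_v$ is the Steinberg representation for $v\in S$, and $\pi_w$ is unramified for all other finite $w$.
Suppose that $H^*(\Gamma_n)$ is torsion-free over the Chern classes for some $n\geq k$. Then for every maximal ideal of the form
$\lambda\Lambda$ the eigenvalue of $T_\lambda$ on $\pi$ is congruent to $k$ modulo $p$.
\end{prop}

\begin{proof}
Let $\mathcal{K}$ be the product of the groups $G(\cO_w)$ for the finite places $w\notin S$. By strong approximation the determinant
identifies the $G_S$-orbits in $G(K)\backslash G(\A_K)/\mathcal{K}$ with $\Pic(\Lambda)/k$. The orbit of the identity is
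$G(\Lambda)\backslash G_S$. Its characteristic function is the average of the functions $\chi\circ\det$ over the characters $\chi$ of
$\Pic(\Lambda)/k$.

The twists $\pi\otimes\chi$ are pairwise non-isomorphic. Otherwise $\pi$ would be automorphically induced from a cyclic extension of
prime degree $k$ in which the places of $S$ split \cite[Chapter 3]{AC}, and $\pi_v$ would be a principal series representation. Hence
restriction to the orbit of the identity embeds $\pi^{\mathcal K}$ in the cusp forms on $G(\Lambda)\backslash G_S$. This embedding
commutes with $T_\lambda$ because all the $\chi$ are trivial on $\lambda\Lambda$. By the K\"unneth formula and (\ref{cusp}), the
eigenvalue of $T_\lambda$ on $\pi$ occurs in $H^*(G(\Lambda);\C)$.

The map $H^*(G(\Lambda);\C)\to H^*(\Gamma_k;\C)$ commutes with $T_\lambda$. It is injective, since $SL_k(\Lambda)\to G(\Lambda)$ has finite
kernel and image of finite index. We conclude by Propositions \ref{torsion}(b) and \ref{hecke}.
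\end{proof}

\subsection{Modular forms with large residual image}
Let $p\geq11$. We put $F_0=\Q$, or possibly $F_0=\Q(\sqrt{13})$ if $p=13$. In both cases $F_0$ has narrow class number one and a unique
prime $\gp$ above $p$. Let $f$ be a newform over $F_0$ of parallel weight $2$, with trivial character and with squarefree level divisible by
$\gp$. Let $a_\gl$ be its Hecke eigenvalues. If $\gl$ divides the level then $a_\gl=\pm1$ is the negative of the Atkin--Lehner eigenvalue.
The local component at $\gl$ is then the Steinberg representation twisted by the unramified character $\eta_\gl$ which takes the value
$a_\gl$ on a uniformizer.

Fix a prime of $\overline{\Q}$ above $p$ and let $\bar\rho_f:G_{F_0}\to GL_2(\overline{\F}_p)$ be the semisimple residual representation
of $f$. Its determinant is the mod-$p$ cyclotomic character $\varepsilon$. It is unramified away from the level, with traces of Frobenius
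$a_\gl$. On a decomposition group at a prime $\gl$ of the level, including $\gl=\gp$, it is triangular with diagonal characters
$\varepsilon\eta_\gl$ and $\eta_\gl$ \cite{Ca,Wi}.

\begin{lem}\label{large}
a) If $\bar\rho_f$ is reducible, then $\bar\rho_f=1\oplus\varepsilon$ and $a_\gp=1$.

b) If $\bar\rho_f$ is irreducible, then its projective image is conjugate to $PSL_2(\F)$ or $PGL_2(\F)$ for a finite field $\F$ of
characteristic $p$.
\end{lem}

\begin{proof}
On the inertia group at $\gp$ the character $\varepsilon$ has order $p-1$ or $(p-1)/2$, so its order is at least $6$.

a) One of the two constituents restricts to $\eta_\gp$ at $\gp$. It is unramified at all finite places and hence trivial.

b) The projective image contains an element of order at least $6$, so it is not $A_4$, $S_4$ or $A_5$. By Dickson's classification it
remains to exclude a dihedral group of order prime to $p$. In such a group the inertia groups away from $\gp$ would have trivial image. The
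inertia group at $\gp$ would have cyclic image of order at least $6$, and so would map into the cyclic subgroup of index two. This would give a quadratic
extension of $F_0$ unramified at all finite places, which is impossible.
\end{proof}

\begin{lem}\label{forms}
In each of the following cases there is a newform $f$ as above for which $\bar\rho_f$ is irreducible.

a) $F_0=\Q$, $p\neq13$, the level is $p$, and we require $a_p=1$.

b) $F_0=\Q$ and the level is a given squarefree multiple $m\neq13,22$ of $p$.

c) $F_0=\Q(\sqrt{13})$, $p=13$ and the level is $\gp$.
\end{lem}

\begin{proof}
Let $F_0=\Q$ and let $m$ be the level. By Ohta's determination of the index of the Eisenstein ideal \cite{Oh} (due to Mazur for prime
level), if $\bar\rho_f=1\oplus\varepsilon$ and $a_p=1$, then $p$ divides $\prod_{\ell\mid m}(\ell-a_\ell)$. Together with Lemma \ref{large}(a)
this shows:
\begin{equation}\label{eis}
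\text{if $\bar\rho_f$ is reducible, then $a_p=1$ and some prime factor of $m$ is $\equiv\pm1\bmod p$.}
\end{equation}
Let $w$ be the number of prime factors of $m/p$, let $\mathcal S$ be the new subspace of $S_2(\Gamma_0(m))$, and let $W_p$ be the
Atkin--Lehner involution. The formulas of \cite[Proposition 1.4 and Theorem 2.1]{Ma} give
\begin{equation}\label{dim}
\dim\mathcal S\geq\frac{\varphi(m)}{12}-\frac{7\cdot2^{w+1}}{12}-1,\qquad |\tr(W_p|\mathcal S)|\leq2^w\beta+1 ,
\end{equation}
where $\beta$ is the positive integer for which $\tr(W_p|S_2(\Gamma_0(p)))=1-\beta$. As $X_0(p)$ has genus at most $(p+1)/12$, we have
$\beta\leq(p+13)/12$. It is well known, and follows from the same dimension formula, that the only squarefree levels without newforms are
$1,2,3,5,6,7,10,13$ and $22$.

a) The space $S_2(\Gamma_0(p))$ is non-zero and $W_p$ has trace $1-\beta\leq0$ on it. So there is a newform with $a_p=1$, and (\ref{eis}) applies.

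b) A prime $\equiv\pm1\bmod p$ is at least $23$. If $m/p$ has no prime factor $\geq23$, then any newform will do by (\ref{eis}). Otherwise $w\geq1$ and
$\varphi(m/p)\geq\frac{11}2\cdot2^w$, so (\ref{dim}) gives
$$
\dim\mathcal S-|\tr(W_p|\mathcal S)|\geq\frac{2^w}{12}\Big(\frac{11}2(p-1)-p-39\Big)>0 .
$$
Hence there is a newform with $a_p=-1$, and again (\ref{eis}) applies.

c) Since $2$ is inert in $F_0$, the Hamilton quaternions over $F_0$ are unramified at all finite places. Take a maximal order containing the Hurwitz
order. Its group of units modulo $\cO_{F_0}^\times$ contains $A_4$. It equals $A_4$, because totally positive units of $F_0$ are squares and $F_0$
contains neither $\sqrt2$ nor $\sqrt5$. Eichler's mass is $\frac12\zeta_{F_0}(-1)=\frac1{12}$, so the class number is one.

The ideal classes of an Eichler order of level $\gp$ are therefore the orbits of $A_4$ on $\PP^1(\F_{13})$. As $13\equiv1\bmod12$, every non-trivial element has two
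fixed points, and there are $(14+11\cdot2)/12=3$ orbits. By the Jacquet--Langlands correspondence the functions on these three classes are the direct sum of
the constants and of the cusp forms of level $\gp$, which are all new. The Atkin--Lehner involution permutes the three classes, so its invariants have dimension at
least two. Hence there is a newform with $a_\gp=-1$, and Lemma \ref{large}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $f$ as in the corresponding part of Lemma \ref{forms}. Choose a totally real field $F\supset F_0$ from which $K$ is obtained by cyclic extensions;
in case (c) take $F=F_0$.

Every classical newform of weight at least two has a base change to every totally real field, by a theorem of Dieulefait \cite[Theorem 1.2]{Di}. The local
components of the lift are determined by its Galois representations \cite{Ca,Ta}. Cyclic base change \cite{La} then produces an automorphic representation $\pi$ of
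$PGL_2(\A_K)$. It is unramified outside $S$, it is an unramified twist of the Steinberg representation at each $v\in S$, and it is cohomological with trivial
coefficients. It is cuspidal, because a representation with a twisted Steinberg component is not dihedral.

In case (a) the twists are trivial, and we put $k=2$ and $\Pi=\pi$. In cases (b) and (c) we put $k=3$ and let $\Pi$ be the adjoint lift of $\pi$ \cite{GJ}. This lift is
cuspidal and self-dual. It is cohomological with trivial coefficients, its parameter at each infinite place being $(z/\bar z,1,\bar z/z)$. Its components at $S$ are Steinberg, because the
adjoint lift is insensitive to twists. So Proposition \ref{criterion} applies to $\Pi$.

Let $a_\lambda$ be the eigenvalue of $T_\lambda$ on $\pi$. The eigenvalue on $\Pi$ is $a_\lambda$ if $k=2$ and $a_\lambda^2-q$ if $k=3$. If $H^*(\Gamma_n)$ were torsion-free
for some $n\geq k$, we would get in both cases
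\begin{equation}\label{cong}
a_\lambda^2\equiv4\bmod p\quad\text{for every principal maximal ideal $\lambda\Lambda$.}
\end{equation}
Let $L/K$ be the unramified abelian extension with Galois group $\Pic(\Lambda)$. The principal maximal ideals are those which split completely in $L$, and
$\varepsilon$ is trivial on $G_K$. By (\ref{cong}) and the Chebotarev density theorem, every element of $\bar\rho_f(G_L)$ has determinant $1$ and trace $\pm2$. So the projective image of $G_L$ is a $p$-group.

On the other hand $G_F$ contains all complex conjugations. Their projective images are non-trivial, because $\bar\rho_f$ is odd, and they generate a normal subgroup of the
projective image of $G_{F_0}$. By Lemma \ref{large}(b) this subgroup contains the non-abelian simple group $PSL_2(\F)$. Since $L$ is obtained from $F$ by successive abelian extensions, the projective
image of $G_L$ still contains $PSL_2(\F)$. This is a contradiction.
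\end{proof}

\section{The image of the restriction homomorphism}\label{image}

In this section $S=\{v\}$, so that $\Lambda=\cO_K[\frac1p]$ and $d=r+1$. We put $N=dn^2$.

\subsection{The exterior classes}
The vector space $\Lambda^\times/p$ has dimension $d$. By Kummer theory and the Chebotarev density theorem there are maximal ideals $\gq_1,\ldots,\gq_d$ of $\Lambda$ whose $p$-th power residue
characters form a basis of $H^1(\Lambda^\times)$. The algebra $C_n$ does not depend on the choice of the basis $x^1,\ldots,x^d$, so we may use this one.

The order of $\Lambda/\gq_a$ is $\equiv1\bmod p$, and $\equiv1\bmod4$ if $p=2$. By \cite{Q2} the cohomology of $GL_n(\Lambda/\gq_a)$ contains classes of degree $2k-1$, $1\leq k\leq n$, which have
square zero and restrict on diagonal matrices to $\sum_j(\partial c_k/\partial y_j)x_j$. Their pull-backs, suitably normalized, are classes in $H^*(\Gamma)$ which restrict to the classes $e^a_{2k-1}$ of (\ref{Cn}) on $D_n$.
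They restrict to the same classes on every $D_\rho$, because the reduction of $D_\rho$ modulo $\gq_a$ is conjugate to that of $D_n$. We denote them again by $e^a_{2k-1}$.

Write $e^I$ for the $2^{nd}$ exterior monomials in these classes. The product $\etop$ of all the $e^a_{2k-1}$ has degree $N$, and the other monomials have smaller degree. The determinant of
$(\partial c_k/\partial y_j)$ is $\pm\prod_{j<l}(y_j-y_l)$. Therefore
\begin{equation}\label{basis}
\text{the $e^I$ form a basis of $H^*(D_n)[\omega^{-1}]$ over $P[\omega^{-1}]$.}
\end{equation}
Consequently $C_n$ has the structure indicated in (\ref{Cn}), and the subalgebra of $H^*(\Gamma)$ generated by the $c_k$ and the $e^a_{2k-1}$ restricts isomorphically onto it. We identify these two algebras. Then
\begin{equation}\label{same}
f_\rho=f\quad\text{for all $f\in C_n$ and $\rho\in\cD$.}
\end{equation}

\subsection{The fundamental class}
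Let $\St$ be the top reduced homology of the Tits building of $K^n$. This is the space of finitely supported $\F_p$-valued functions on complete flags in $K^n$ whose push-forward to every
variety of flags with one step omitted is zero. Let $\St_v$ be the space of locally constant $\F_p$-valued functions on complete flags in $K_v^n$, modulo the sum of the subspaces
pulled back from the varieties of flags with one step omitted.

By \cite{BS1} the compactly supported cohomology of $X_\infty$ is $\St$, concentrated in degree $(n^2-1)r-(n-1)$. There is no orientation character since $PGL_n(K\otimes\R)$ is connected.
By \cite{BS2} the compactly supported cohomology of $X_v$ is $\St_v$, concentrated in degree $n-1$. Taking the factor $\R^r$ into account, we see that $H^*_c(X)$ is concentrated in degree $n^2r$, where it is the $GL_n(K)$-module $\St\otimes\St_v$.

It follows that $H^j_c(Y)=0$ for $j>N$ and that $H^N_c(Y)=\St\otimes\St_v$. For $H'\subset H$, summation over the fibres of the covering $M_{H'}\to M_H$ defines a trace map in cohomology with compact
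supports, both ordinary and equivariant. The spectral sequence $H_a(H;H^b_c(Y))\Rightarrow H^{b-a}_c(M_H)$ shows that $H^j_c(M_H)=0$ for $j>N$ and that the trace induces an isomorphism
\begin{equation}\label{top}
(\St\otimes\St_v)_H\cong H^N_c(M_H).
\end{equation}

A flag in $K^n$ is also a flag in $K_v^n$. This gives a well defined $GL_n(K)$-invariant linear form
$$
\tau:\St\otimes\St_v\to\F_p,\qquad\tau(\alpha\otimes\sigma)=\sum_{\mathcal F}\alpha(\mathcal F)\sigma(\mathcal F),
$$
and hence by (\ref{top}) a linear form $\tau$ on $H^N_c(M_H)$. In the spectral sequence $P\otimes H^*_c(M_H)\Rightarrow H^*_{c,T}(M_H)$ the row $N$ is the top row. The corresponding edge homomorphism, followed by $\tau$, is a $P$-linear map
$$
\int:H^*_{c,T}(M_H)\to P
$$
which lowers degrees by $N$. It is compatible with traces and with conjugation by elements of $GL_n(K)$. In degree $N$ it is the map to $H^N_c(M_H)$ followed by $\tau$.

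\begin{lem}\label{theta}
For every $\rho\in\cD$ there is a class $\theta\in H^N_{c,T}(M_{D_\rho})$ with $\int\theta=1$.
\end{lem}

\begin{proof}
Conjugating by an element of $GL_n(K)$ we may assume that $D_\rho=D_n$. Let $\mathcal F_0$ be the standard flag, and let $\alpha=\sum_w\mathrm{sgn}(w)[w\mathcal F_0]\in\St$, where $w$ runs through the permutation
matrices. Let $\sigma$ be the characteristic function of a $V$-stable compact open neighbourhood of $\mathcal F_0$ which contains no other $w\mathcal F_0$. Then $\alpha\otimes\sigma$ is $V$-invariant and
$\tau(\alpha\otimes\sigma)=1$. Since $H^*_c(X)$ is concentrated in one degree, $\alpha\otimes\sigma$ lifts to $H^{n^2r}_{c,V}(X)$.

Let $a\in V$ act on $Y$ by $z\mapsto aza^{-1}$. The covering $Y\to M_{D_n}$ is equivariant, where $V$ acts on $M_{D_n}$ as a subgroup of $T$. The constant standard metric on $X\times\C^n$ is $V$-invariant. So $Y$ is
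$V$-homeomorphic to $X\times U(n)$, with $V$ acting on $U(n)$ by conjugation. Multiply our class by the equivariant Thom class of the fixed point $1\in U(n)$ and take the trace. This gives an element of
$H^N_{c,V}(M_{D_n})$ on whose image in $H^N_c(M_{D_n})$ the form $\tau$ takes the value $1$.

Finally, the Leray--Hirsch theorem for the fibre $T/V$ gives
$$
H^*_{c,V}(M_{D_n})\cong H^*_{c,T}(M_{D_n})\otimes_PH^*(V).
$$
Hence the $V$-equivariant and the $T$-equivariant cohomology have the same image in $H^*_c(M_{D_n})$.
\end{proof}

\begin{prop}\label{formula}
a) There is a non-zero $P$-linear map $\phi:H^*(D_n)[\omega^{-1}]\to P[\omega^{-1}]$, lowering degrees by $N$, such that
$$
\int f=\sum_{\rho\in\cD}\phi(f_\rho)\qquad\text{for all } f\in H^*_T(M).
$$

b) If $f$ is a trace from $M_{D_\rho}$, then $f_{\rho'}=0$ unless $\rho'$ is obtained from $\rho$ by permuting the summands.
\end{prop}

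\begin{proof}
The set of $V$-fixed points in $M_{D_\rho}$ is the union of the $n!$ pieces $F_{\rho w}=D_\rho\backslash Y^{\rho w}$, where $\rho w$ is obtained from $\rho$ by the permutation $w$. The covering $\kappa:M_{D_\rho}\to M$ maps
each of them homeomorphically onto the piece of $M^V$ with the same name. In particular they are compact.

The trace commutes with restriction from $M_{D_\rho}$ and $M$ to $\kappa^{-1}(M^V)$ and $M^V$. The space $\kappa^{-1}(M^V)$ is the union of $M_{D_\rho}^V$ and of an open and closed subset without $V$-fixed points, whose
equivariant cohomology with compact supports vanishes after inverting $\omega$. So under (\ref{loc}) and (\ref{loc2}) the trace maps the summand $H^*_T(F_{\rho w})[\omega^{-1}]$ identically onto the summand indexed by the class of $\rho w$. This proves (b).

It also shows that $\int f=\sum_\rho\phi_\rho(f_\rho)$, where $\phi_\rho$ is the restriction of the integral on $M_{D_\rho}$ to the summand $H^*_T(F_\rho)[\omega^{-1}]=H^*(D_n)[\omega^{-1}]$. Choose $g\in GL_n(K)$ which sends
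$K\otimes L_j$ to the $j$-th coordinate axis for every $j$. Conjugation by $g$ carries $\rho$ to $\rho_0$, induces our identification of $D_\rho$ with $D_n$, and preserves the integral. Hence $\phi_\rho$ is a map $\phi$ which is independent of $\rho$.
The trace of the class $\theta$ of Lemma \ref{theta} has integral $1$, so $\phi\neq0$.
\end{proof}

\subsection{The top cohomology in rank two}

\begin{lem}\label{one}
If $n=2$ and $r\geq2$, then $H^N(M)$ has dimension one.
\end{lem}

\begin{proof}
By (\ref{top}), a linear form on $H^N(M)$ is a $\Gamma$-equivariant linear map $\Phi$ from the $\F_p$-divisors of degree zero on $\PP^1(K)$ to the finitely additive $\F_p$-valued measures of total mass zero on the compact open subsets of $\PP^1(K_v)$.
The form $\tau$ is non-zero and corresponds to $[a]-[b]\mapsto\delta_a-\delta_b$, where $\delta$ denotes a Dirac measure.

Let $a\neq b$ be lines in $K^2$ and put $\mu=\Phi([a]-[b])$. The automorphism which is multiplication by $u$ on $a$ and the identity on $b$ lies in $\Gamma$ for all $u$ in a subgroup $U$ of finite index in $\cO_K^\times$. So the restriction of $\mu$ to
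$\PP^1(K_v)\setminus\{a,b\}\cong K_v^\times$ is invariant under multiplication by $U$. The group $U$ is infinite because $r\geq2$.

Let $U_k\subset K_v^\times$ be the group of principal units of level $k\geq1$. Choose $1\neq u\in U\cap U_k$ and $j$ with $u\notin U_j$. For $z\in K_v^\times$ the element $u$ permutes the cosets of $U_j$ in $zU_k$. The lengths of its orbits are divisible by $p$,
because $U_k/U_j$ is a $p$-group. Hence $\mu(zU_k)=0$.

It follows that $\mu=t_{ab}(\delta_a-\delta_b)$ for a scalar $t_{ab}=t_{ba}$. For three distinct lines the additivity of $\Phi$ gives $t_{ab}=t_{bc}=t_{ac}$. So $\Phi$ is a multiple of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
a) By (\ref{same}) and Proposition \ref{formula} we have $\int e^I=h^{n-1}\phi(e^I)$. The left hand side lies in $P$, so it vanishes if $e^I$ has degree less than $N$. As $h$ is prime to $p$, we get $\phi(e^I)=0$ for $e^I\neq\etop$. Since $\phi\neq0$, it follows from (\ref{basis}) that
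$\phi(\etop)$ is a non-zero scalar $s\in\F_p$.

Let $f\in H^*(\Gamma)$ and $\bar f=\sum_\rho f_\rho$. Using (\ref{basis}) write $\bar f=\sum_Ia_Ie^I$ with $a_I\in P[\omega^{-1}]$. If $e^J$ is the monomial complementary to $e^I$, then
$$
\pm s\,a_I=\phi(\bar fe^J)=\int fe^J\ \in P .
$$
The class $\bar f$ and the $e^I$ are invariant under the symmetric group. So $a_I$ is a symmetric polynomial, that is, $a_I\in R$. This shows $\bar f\in C_n$. By (\ref{same}) the map $f\mapsto h^{1-n}\bar f$ is a $C_n$-linear retraction of $H^*(\Gamma)$ onto $C_n$.

b) If $h=1$, then $\cD=\{\rho_0\}$ and the retraction is the restriction to $D_n$. Its kernel is the torsion submodule by Proposition \ref{torsion}(a), and $C_n$ is free over $R$.

c) Let $n=2$. We have $r\geq2$, since $\Q(i)$ and $\Q(\zeta_3)$ have class number one. Suppose that $f_{\rho_0}\in C_2$ for all $f\in H^*(\Gamma)$. By (\ref{LH}) and (\ref{basis}), sending $f$ to the coefficient of $\etop$ in $f_{\rho_0}$ then defines a $P$-linear map
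$$
\psi:H^*_T(M)\to P
$$
which lowers degrees by $N$ and satisfies $\psi(\etop)=1$.

The central subgroup of order $p$ in $U(2)$ acts trivially on $M$. By Lemma \ref{duflot}, $y_2$ is not a zero divisor in $H^*_T(M)$. The Gysin sequences for $1\subset U(1)\times1\subset T$ therefore show that the kernel of $H^*_T(M)\to H^*(M)$ is $(y_1,y_2)H^*_T(M)$.
In degree $N$ the map $\psi$ vanishes on this kernel for degree reasons. By Lemma \ref{one} the kernel has codimension at most one in $H^N_T(M)$. We conclude that $\psi(f)\neq0$ for every $f\in H^N_T(M)$ with non-zero image in $H^N(M)$.

Now let $\rho\in\cD$ correspond to $(L,L^{-1})$ with $L$ non-trivial in $\Pic(\Lambda)$, and let $f\in H^N_T(M)$ be the trace of the class $\theta$ of Lemma \ref{theta}. Then $\int f=1$, so $f$ has non-zero image in $H^N(M)$. But $f_{\rho_0}=0$ by Proposition \ref{formula}(b), and so $\psi(f)=0$. This is a contradiction.
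\end{proof}

\section{Relation to Anton's conjecture}\label{rel}

Let $p$ be an odd regular prime and $\Lambda=\Z[\frac1p,\zeta_p]$. The \'etale model of \cite{DF} comes with maps
$$
BD_n\to BGL_n(\Lambda)\to BGL_n^{\text{\'et}}(\Lambda)
$$
whose composition is surjective in mod-$p$ homology. Dually the cohomology of the \'etale model injects into $H^*(D_n)$, and its image is $C_n$ (see \cite{DF,An2}, and \cite[Section 4]{An3} for the homological form).
Anton's conjecture \cite[Conjecture 5.1]{An3} says that for every $n$ the image of $H_*(D_n)$ in $H_*(GL_n(\Lambda))$ maps isomorphically onto the homology of the \'etale model. By duality this means that $H^*(GL_n(\Lambda))\to H^*(D_n)$ has image $C_n$ for every $n$.

\begin{proof}[Proof of Corollary \ref{anton}]
The unique prime of $\Z[\zeta_p]$ above $p$ is principal, so $h$ is the class number of $\Q(\zeta_p)$. This is $1$ if and only if $p\leq19$ \cite[Theorem 11.1]{Wa}. Now apply parts (b) and (c) of Theorem \ref{B}.
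\end{proof}

For regular $p\geq23$, part (a) of Theorem \ref{B} shows how the conjecture has to be amended: the single group of diagonal matrices must be replaced by the sum over all $\rho\in\cD$. For $p=11,17,19$ and $n\geq2$ our two theorems together show that
$H^*(GL_n(\Lambda);\F_p)$ is the direct sum of the free module predicted by the \'etale model and a non-zero torsion module.

We close with the limits of the method. For the rings $\Z[\frac1p,\zeta_p]$, Theorem \ref{A} does not cover the primes $p\leq7$ or the pair $(n,p)=(2,13)$. The primes $2,3,5,7,13$ are those for which $X_0(p)$ has genus zero. For the odd ones among them, Theorem \ref{B}(b) reduces Quillen's conjecture to the injectivity of the restriction to diagonal matrices.
Accessibility of $K$ was used only to obtain a base change of $f$ and to keep the image of $\bar\rho_f$ large. The proof of Theorem \ref{A} applies to any number field for which these two properties are available.

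\end{document}
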